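\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{theoremA}{Theorem}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\IndCoh}{IndCoh}
\newcommand{\mfk}[1]{\mathfrak{#1}}
\newcommand{\msc}[1]{\mathscr{#1}}
\newcommand{\ot}{\otimes}
\newcommand{\dG}{\check{G}}
\newcommand{\dB}{\check{B}}
\newcommand{\dg}{\mathrm{dg}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\I}{\mathsf{I}}
\renewcommand{\O}{\mathscr{O}}

\title[Universal restriction for small quantum groups]{Universal restriction for small quantum groups via a rank one calculation}
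\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be an almost-simple algebraic group and $q$ be a root of unity.  Negron and Pevtsova showed that representations of the small quantum group embed fully faithfully into sheaves on the half-quantum flag variety, and that the same is true for unbounded derived categories.  We give a short proof which does not assume quantum Kempf vanishing.  It rests on a finite free resolution of the Steinberg representation and a calculation over the ring $k[x,y]/(x^\ell)$.  We also identify the fibers over the flag variety with the small quantum Borels, by one argument which covers the abelian, derived, and Ind-coherent settings.
\end{abstract}

\maketitle

\section{Introduction}

Fix an almost-simple algebraic group $G$ in characteristic $0$ and a root of unity $q$, and let $\dG$ be the corresponding dual group.  Quantum Frobenius makes $\O(\dG)$ an algebra object in both $\Rep G_q$ and $\Rep B_q$.  Its modules in the first category are the representations of the small quantum group $u(G_q)$ \cite{AG,N}.  Its modules in the second are what Negron and Pevtsova call sheaves on the \emph{half-quantum flag variety} $X_q=\dG/B_q$.  Restricting from $G_q$ to $B_q$ therefore defines the \emph{universal restriction functor}
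\[
\kappa^\ast:\Rep u(G_q)\to \QCoh(X_q).
\]
The purpose of this text is to give a simpler proof of their embedding theorem \cite[Theorem 7.1]{NP}, under the same hypotheses on $G$ and $q$.

\begin{theoremA}[\ref{thm:main}]
The functor $\kappa^\ast$ is exact, monoidal, central, and fully faithful.  It induces a fully faithful monoidal functor $D(u(G_q))\to D(X_q)$ between unbounded derived categories.
\end{theoremA}

\subsection{The argument}

The proof in \cite{NP} has two layers.  The first is quantum Kempf vanishing, which is imported from the literature.  That theorem was obtained in \cite{APW,AW} with restrictions on $q$, and in general by Ryom-Hansen and Woodcock \cite{RH,W}, using Kashiwara's results on crystal bases of Demazure modules.  The second layer passes from $G_q$-representations to unbounded complexes over $u(G_q)$.  There one lifts projectives to the big quantum group, shows that their images are compact in $D(X_q)$ by means of sheaf-valued morphisms and a local-to-global spectral sequence, and finishes with localizing subcategories.

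We replace both layers with two lemmas on the derived induction functors $\I^n$ from $B_q$ to $G_q$.  Let $N$ be the number of positive roots and $\rho$ be their half-sum.
\begin{enumerate}
\item[(a)] $\I^n=0$ for $n>N$ (Lemma \ref{lem:bound}).
\item[(b)] $\I^\ast(V\ot k_\rho)=0$ for any finite-dimensional representation $V$ of a minimal parabolic (Lemma \ref{lem:rankone}).
\end{enumerate}
Since every weight shorter than $\rho$ is singular, (b) gives $\I^n(k)\cong \I^{n+N}(k_{2\rho})$.  By (a) this vanishes for $n>0$.  A second use of (a) lets us apply induction to unbounded complexes term by term, and the theorem follows.  Nothing about the representation theory of $u(G_q)$ or the geometry of $\dG/\dB$ enters the proof of full faithfulness, and it applies with any algebra in $\Rep G_q$ in place of $\O(\dG)$.

\subsection{The fibers}

The companion result of \cite{NP} concerns the small quantum Borels $\msc{B}_\lambda$, whose definition we recall in Section \ref{sect:fibers}.  Its derived versions are given there with an outline of proof.  We include a proof of all versions, which is independent of the embedding theorem.

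\begin{theoremA}[\ref{thm:fibers}]
The fiber of $\QCoh(X_q)$ at a geometric point $\lambda$ of $\dG/\dB$ is $\msc{B}_\lambda$, and $\kappa^\ast$ specializes to the restriction functor $\res_\lambda$.  The corresponding equivalences hold for derived $\infty$-categories and for Ind-coherent sheaves.
\end{theoremA}

\subsection{Relations to earlier work}

Statements (a) and (b) are quantum forms of Grothendieck vanishing and of the acyclicity of $\O(-1)$ on $\mathbb{P}^1$, and are known \cite{APW,A03}.  Our contribution is to give them direct proofs and to observe that they suffice.  Crossing a wall by means of a rank one representation is Demazure's method \cite{D}.  Andersen developed it in the non-semisimple setting to prove strong linkage \cite{A80,A03}, and Section \ref{sect:walls} can be viewed as the case of that argument in which all error terms vanish.  A related induction for quantum $\operatorname{GL}_n$ appears in \cite[\S 6]{DSY}, and the acyclic objects in (b) also underlie Samokhin's approach to classical Kempf vanishing \cite{S}.  The use of the Steinberg representation in vanishing theorems goes back to Andersen and Haboush \cite{A80F,H}, and the passage from vanishing to full faithfulness is modeled on \cite[Theorem 2.1]{CPSK}.  For the fibers we use Lurie's base change formula, as proposed in \cite[\S 11.4]{NP} (cf.\ \cite{BFN}).

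\section{Notation guide and quantum groups}
\label{sect:notation}

We work over an algebraically closed field $k$ of characteristic $0$, and $\ot$ means $\ot_k$.  As in \cite{NP}, the root of unity $q$ satisfies the conditions of \cite[35.1.2]{L93}, and at even order the character lattice of $G$ is strongly admissible \cite[Definition 3.1]{N}.
\begin{itemize}
\item $X\subset P$ are the character and weight lattices.  The invariant form $(-,-)$ takes the value $2$ on short roots, and $|\mu|$ is the associated length.  For a simple root $\alpha$, $l_\alpha$ is the order of $q^{(\alpha,\alpha)}$ and $\alpha^\ast=l_\alpha\alpha$.
\item $U_q(\mfk{g})=U^+U^0U^-$ is Lusztig's divided power algebra, and $U^+_\alpha$, $U^-_\alpha$ are spanned by the $E_\alpha^{(n)}$ and the $F_\alpha^{(n)}$ respectively.  We have the Hopf subalgebras
\[
U_q(\mfk{b})=U^+U^0,\qquad U_q(\mfk{p}_\alpha)=U^+U^0U_\alpha^-,\qquad U_q(\mfk{l}_\alpha)=U_\alpha^+U^0U_\alpha^-.
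\]
All modules are graded by weights, and all maps preserve the grading.
\item $\Rep G_q$ and $\Rep B_q$ consist of the locally finite $X$-graded modules over $U_q(\mfk{g})$ and $U_q(\mfk{b})$.  They are the comodule categories of Hopf algebras $\O(G_q)$ and $\O(B_q)$.  The $1$-dimensional $B_q$-representation of weight $\mu$ is $k_\mu$.
\end{itemize}

\subsection{Two results of Lusztig}

Let $C\subset U^+$ be the subalgebra generated by the elements $e_\alpha=E_\alpha^{(l_\alpha)}$, and $u^+$ be the subalgebra generated by the $E_\alpha$ with $l_\alpha>1$.  Apart from the PBW basis \cite{L90} and standard formulas in rank one, we use the following facts.

\begin{enumerate}
\item[(L1)] \cite[33.2.2, Theorems 35.1.8 and 35.4.2]{L93}.  Multiplication $u^+\ot C\to U^+$ is bijective.  The algebra $C$ is presented by the Serre relations for the Cartan datum $\{\alpha^\ast\}$, at the parameters $q^{(\alpha^\ast,\alpha^\ast)/2}=\pm1$.  Explicitly, these relations are
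\begin{equation}\label{eq:serre}
\sum_{s=0}^n(-1)^sq^{s(\alpha^\ast,\beta^\ast)}\binom{n}{s}e_\alpha^se_\beta e_\alpha^{n-s}=0,\qquad \alpha\neq\beta,\quad n=1-\frac{2(\alpha^\ast,\beta^\ast)}{(\alpha^\ast,\alpha^\ast)}.
\end{equation}
\item[(L2)] \cite[Proposition 35.4.4]{L93}.  Suppose $X=P$.  Let $\St$ be the Weyl module generated by a lowest weight vector $v$ with $\langle\deg v,\alpha^\vee\rangle=1-l_\alpha$ for all simple $\alpha$.  Then acting on $v$ gives a bijection $u^+\to \St$.
\end{enumerate}
Lusztig writes the factors in (L1) in the opposite order, and uses highest weights in (L2).  One translates by the anti-automorphism of $U^+$ which fixes the $E^{(n)}_\alpha$, and by the Chevalley involution.

\subsection{The half-quantum flag variety}
\label{sect:Xq}

For an algebra $A$ in $\Rep G_q$, let $\Mod_A(G_q)$ and $\Mod_A(B_q)$ denote the categories of left $A$-modules in $\Rep G_q$ and $\Rep B_q$.  Both are Grothendieck categories.  Quantum Frobenius places $\O:=\O(\dG)$ in the M\"uger center of $\Rep G_q$, as a commutative algebra, and one takes
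\[
\Rep u(G_q)\simeq \Mod_\O(G_q),\qquad \QCoh(X_q):=\Mod_\O(B_q).
\]
The first identification is the braided equivalence of \cite{AG} and \cite[Proposition 7.3]{N}.  Through it, $\kappa^\ast$ is \emph{defined} as the functor which restricts from $G_q$ to $B_q$.  In particular $\kappa^\ast$ is exact.  Pullback to $\dG$ and quantum Frobenius also provide a central tensor functor $\zeta^\ast:\QCoh(\dG/\dB)\to \QCoh(X_q)$, and we write $\msc{F}\star M=\zeta^\ast\msc{F}\ot_\O M$.

The monoidal and central structures on $\kappa^\ast$ come with the construction.  The $R$-matrix is the product of an element of $U^+\ot U^-$ with the inverse of the diagonal operator $\Omega=q^{(-,-)}$.  Its first leg therefore acts on any $B_q$-representation, and this gives the usual braided lift $\Rep G_q\to Z(\Rep B_q)$ of restriction.  The product $\ot_\O$ is formed on both sides using the resulting half-braiding of $\O$, so $\kappa^\ast$ is monoidal.  Since $\O$ is M\"uger central, the half-braiding of any object in $\Mod_\O(G_q)$ descends from $\ot$ to $\ot_\O$ (cf.\ \cite{Sch}), so $\kappa^\ast$ is central.  The double braiding with an object $\zeta^\ast\msc{F}$ is $\Omega^{-2}=1$, so this structure centralizes $\QCoh(\dG/\dB)$.

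Finally, any complex over $u(G_q)$ is a filtered union of bounded complexes of dualizable objects.  Its image under $\kappa^\ast$ is then $K$-flat, and so these structures pass to derived categories.  What needs proof is full faithfulness.

\section{Induction from the quantum Borel}
\label{sect:induction}

Let $\I:\Rep B_q\to \Rep G_q$ be the right adjoint to restriction, with derived functors $\I^n$.  In this section we prove the following.

\begin{proposition}\label{prop:ind}
The functors $\I^n$ vanish for $n>N$.  For any $V$ in $\Rep G_q$ the unit $V\to \I(V)$ is an isomorphism, and $\I^n(V)=0$ for all $n>0$.
\end{proposition}

Any $P$-graded representation splits according to the cosets of $X$ in $P$, compatibly with restriction and hence with induction.  So we may assume $X=P$ for the rest of the section.

\subsection{Generalities}

We recall some formal properties of comodules over a Hopf algebra.  Tensoring with any representation preserves injectives, and $\Ext^n(V,-)$ commutes with filtered colimits for finite-dimensional $V$.  We also have the tensor identity
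\begin{equation}\label{eq:tensor}
V\ot \I^n(M)\cong \I^n(V\ot M),\qquad V\in \Rep G_q,\quad M\in \Rep B_q.
\end{equation}
In degree $0$ this follows from duality when $V$ is finite-dimensional, and by taking unions in general.  One then applies it to an injective resolution of $M$.

Since $\O(G_q)\ot \I(M)$ is the cofree comodule on the vector space $\I(M)$, the tensor identity gives $\Hom_k(V,\I(M))\cong\Hom_{B_q}(V,\O(G_q)\ot M)$.  Resolving $M$ once more, we find for finite-dimensional $V$ that
\begin{equation}\label{eq:ext}
\Hom_k(V,\I^n(M))\cong \varinjlim_W\ \Ext^n_{B_q}(V,W\ot M),
\end{equation}
where $W$ runs over the finite-dimensional $G_q$-subrepresentations of $\O(G_q)$.

For finite-dimensional representations, $\Ext_{B_q}$ agrees with $\Ext_{U^+}$, computed in the category of all graded $U^+$-modules.  Indeed, such a representation has a resolution by cofree graded $U^+$-modules whose weights are bounded above.  These modules are locally finite, and so are injective in both categories.

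\subsection{A bound from the Steinberg representation}

\begin{lemma}\label{lem:bound}
$\I^n=0$ for $n>N$.
\end{lemma}

\begin{proof}
Order the simple roots, and twist the product on $C$ by the bicharacter which takes $(\alpha^\ast,\beta^\ast)$ to the sign $q^{(\alpha^\ast,\beta^\ast)}$ if $\alpha<\beta$, and to $1$ otherwise.  This removes the powers of $q$ from \eqref{eq:serre}, and does not change the category of graded modules.  The twisted algebra is the enveloping algebra of an $N$-dimensional nilpotent Lie algebra.  So the Chevalley--Eilenberg complex provides a graded free resolution of $k$ over $C$ of length $N$.

We have $e_\alpha v=0$ in $\St$, as $u^+$ vanishes in degree $\alpha^\ast$.  By (L1) and (L2), $U^+$ is a free right $C$-module and $\St\cong U^+\ot_C kv$.  Hence $\St$ has a free resolution of length $N$ over $U^+$.  For $n>N$ the functor $\Ext^n_{B_q}(\St,-)$ therefore vanishes on finite-dimensional representations, and so on all representations.  Now take $V=\St$ in \eqref{eq:ext}.
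\end{proof}

\subsection{The rank one calculation}

Fix a simple root $\alpha$.  Counting the simple roots other than $\alpha$ gives $U_q(\mfk{p}_\alpha)$ a non-negative grading, which we call the \emph{level}.  The level $0$ part is $U_q(\mfk{l}_\alpha)$.  In particular any $U_q(\mfk{l}_\alpha)$-module inflates to a $U_q(\mfk{p}_\alpha)$-module.  By the PBW theorem $U^+$ is a free right $U^+_\alpha$-module, with finitely many basis elements at each level.

\begin{lemma}\label{lem:rankone}
If $V$ is a finite-dimensional $U_q(\mfk{p}_\alpha)$-module, then $\I^\ast(V\ot k_\rho)=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:ext}, $\I^n(V\ot k_\rho)$ is a colimit of spaces
\[
\Ext^n_{B_q}(k,W\ot V\ot k_\rho)\cong\Ext^n_{U^+}(L,k_\rho)\cong \big(\Tor^{U^+}_n(k,L)_\rho\big)^\ast,
\]
where $L$ is the $U_q(\mfk{p}_\alpha)$-module dual to $W\ot V$.  So it suffices to show that
\begin{equation}\label{eq:tor}
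\Tor^{U^+}_\ast(k,L)_\rho=0
\end{equation}
for every $U_q(\mfk{p}_\alpha)$-module $L$ which is locally finite over $U_q(\mfk{l}_\alpha)$.

\emph{Step 1.  For any locally finite $U_q(\mfk{l}_\alpha)$-module $L$ we have $\Tor_\ast^{U^+_\alpha}(k,L)_\rho=0$.}
We may assume $L$ is simple.  Let $w$ be a lowest weight vector, put $\ell=l_\alpha$, and write
\[
-\langle \deg w,\alpha^\vee\rangle=d=r+\ell m,\qquad 0\leq r<\ell,\quad m\geq 0.
\]
We have $U_\alpha^+=k[x,y]/(x^\ell)$, where $x^ay^b$ is a nonzero multiple of $E_\alpha^{(a+\ell b)}$ for $a<\ell$.  By simplicity, $E_\alpha^{(j)}w$ is nonzero exactly when $F_\alpha^{(j)}E_\alpha^{(j)}w=\genfrac{[}{]}{0pt}{1}{d}{j}_\alpha w$ is nonzero.  For $j=a+\ell b$, the $q$-Lucas formula \cite[Lemma 34.1.2]{L93} shows that this happens exactly when $a\leq r$ and $b\leq m$.  Thus
\[
L\cong k[x]/(x^{r+1})\ot k[y]/(y^{m+1}).
\]
Resolve $L$ by the product of the minimal free resolutions of these two factors.  The second resolution has the single differential $y^{m+1}$.  The first has length $0$ if $r=\ell-1$, and otherwise has differentials $x^{r+1}$ and $x^{\ell-r-1}$ in alternation.

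Suppose a generator of the product resolution has weight $\deg w+j\alpha=\rho$.  Pairing with $\alpha^\vee$ gives $2j=d+1$.  If $r=\ell-1$ then $j$ is $0$ or $d+1$, which is impossible.  If $r<\ell-1$ then $j$ is congruent to $0$ or $r+1$ modulo $\ell$.  In either case $2j\equiv r+1$ forces $\ell$ to divide $r+1$, which is again impossible.  So there are no generators of weight $\rho$.

\emph{Step 2.  Proof of \eqref{eq:tor}.}  The action map is a surjection onto $L$ from
\[
\widetilde{L}=U_q(\mfk{p}_\alpha)\ot_{U_q(\mfk{l}_\alpha)}L\cong U^+\ot_{U_\alpha^+}L.
\]
Inducing a finite-dimensional $U_q(\mfk{l}_\alpha)$-module gives a module which is finite-dimensional at each level.  So $\widetilde{L}$ is locally finite over $U_q(\mfk{l}_\alpha)$, as is the kernel $L'$ of $\widetilde{L}\to L$.  By freeness of $U^+$ and Step 1,
\[
\Tor_\ast^{U^+}(k,\widetilde{L})_\rho\cong\Tor_\ast^{U^+_\alpha}(k,L)_\rho=0.
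\]
Hence $\Tor^{U^+}_0(k,L)_\rho=0$ and $\Tor^{U^+}_{n+1}(k,L)_\rho\cong \Tor^{U^+}_n(k,L')_\rho$.  Induction on $n$, for all $L$ at once, proves \eqref{eq:tor}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:ind}}
\label{sect:walls}

\begin{proof}
The first claim is Lemma \ref{lem:bound}.  For the second it suffices, by \eqref{eq:tensor}, to treat $V=k$.

A $B_q$-invariant vector in a $G_q$-representation generates a finite-dimensional subrepresentation with all weights $\leq 0$.  These weights are stable under the Weyl group, so they are all $0$ and the vector is $G_q$-invariant.  By \eqref{eq:ext} the space $\I(k)\cong \Hom_{G_q}(k,\O(G_q))$ is then $1$-dimensional.  So the unit $k\to \I(k)$, being nonzero, is an isomorphism.

For $\mu\in P$ put $h^n(\mu)=\I^n(k_{\mu+\rho})$, with $h^n=0$ for $n<0$.  Suppose $\alpha$ is simple and $m=\langle\mu,\alpha^\vee\rangle\geq0$.  Inflate the $U_q(\mfk{l}_\alpha)$-Weyl module of highest weight $\mu$ to $U_q(\mfk{p}_\alpha)$.  Over $B_q$ it has a composition series with weights $\mu,\mu-\alpha,\dots,s_\alpha\mu$, beginning with the subrepresentation $k_\mu$.  Apply Lemma \ref{lem:rankone} to this module.  If $m=0$ we get $h^\ast(\mu)=0$.  If $m>0$ then the intermediate weights are shorter than $\mu$, as $|\mu-j\alpha|^2=|\mu|^2-j(m-j)|\alpha|^2$, and the long exact sequences give
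\begin{equation}\label{eq:wall}
h^n(s_\alpha\mu)\cong h^{n+1}(\mu)\ \text{ for all }n\in\mathbb{Z},\quad\text{provided }h^\ast(\nu)=0\text{ whenever }|\nu|<|\mu|.
\end{equation}

We claim that $h^\ast(\mu)=0$ whenever $|\mu|<|\rho|$.  There are finitely many such weights, and we induct on $|\mu|$.  By \eqref{eq:wall} the vanishing of $h^\ast(\mu)$ is unaffected by simple reflections, so we may take $\mu$ dominant.  A strictly dominant weight is the sum of $\rho$ and a dominant weight, and so has length at least $|\rho|$.  Hence $\langle\mu,\alpha^\vee\rangle=0$ for some simple $\alpha$, and $h^\ast(\mu)=0$ as claimed.

Thus \eqref{eq:wall} applies throughout the Weyl orbit of $\rho$.  A reduced expression for the longest element carries $\rho$ to $-\rho$ in $N$ steps $\mu\mapsto s_\alpha\mu$, each with $\langle\mu,\alpha^\vee\rangle>0$.  Therefore
\[
\I^n(k)=h^n(-\rho)\cong h^{n+N}(\rho),
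\]
which vanishes for $n>0$ by Lemma \ref{lem:bound}.
\end{proof}

\section{The universal restriction functor}

We now apply Proposition \ref{prop:ind} to complexes of modules, one term at a time.

\begin{theorem}\label{thm:main}
For any algebra $A$ in $\Rep G_q$, restriction $\kappa^\ast:\Mod_A(G_q)\to \Mod_A(B_q)$ is fully faithful, and induces a fully faithful functor on unbounded derived categories.  In particular, the exact central tensor functor $\kappa^\ast:\Rep u(G_q)\to \QCoh(X_q)$ and the induced monoidal functor $D(u(G_q))\to D(X_q)$ are fully faithful.
\end{theorem}

\begin{proof}
The right adjoint $\kappa_\ast$ to $\kappa^\ast$ sends $M$ to $\I(M)$, with action
\[
A\ot\I(M)\cong \I(A\ot M)\to \I(M).
\]
By Proposition \ref{prop:ind} the unit $\operatorname{id}\to\kappa_\ast\kappa^\ast$ is an isomorphism.  So $\kappa^\ast$ is fully faithful.

Now let $M$ be any complex in $\Mod_A(G_q)$.  Choose a quasi-isomorphism $\kappa^\ast M\to J$ to a $K$-injective complex with injective terms, as one may in any Grothendieck category \cite[Tag 079P]{stacks}, and let $Y$ be its cone.  Forgetting the $A$-action preserves injectives, since the left adjoint $A\ot-$ is exact.  So the terms of $J$ are $\I$-acyclic, as are those of $\kappa^\ast M$ by Proposition \ref{prop:ind}.  Hence $Y$ is an exact complex of $\I$-acyclic objects, and its cocycles $Z^i$ satisfy
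\[
\I^1(Z^i)\cong \I^2(Z^{i-1})\cong\dots\cong \I^{N+1}(Z^{i-N})=0.
\]
It follows that $\kappa_\ast Y$ is exact.  That is, $M\cong\kappa_\ast\kappa^\ast M\to \kappa_\ast J$ is a quasi-isomorphism.  This map is the unit of the derived adjunction $(\kappa^\ast,\operatorname{R}\!\kappa_\ast)$, so $\kappa^\ast$ is fully faithful on derived categories.  For the last assertion take $A=\O$, and recall Section \ref{sect:Xq}.
\end{proof}

\section{The fibers over the flag variety}
\label{sect:fibers}

Let $\lambda:\Spec(K)\to \dG/\dB$ be a geometric point, and $\iota:\dB_\lambda\to \dG$ be the fiber of the quotient map over $\lambda$.  Put $\O_\lambda=\O(\dB_\lambda)$.  The small quantum Borel $\msc{B}_\lambda=\QCoh(\dB_\lambda/B_q)$ is the category of $\O_\lambda$-modules in $\Rep B_q$.  We have the tensor functor $\iota^\ast=\O_\lambda\ot_\O-$ from $\QCoh(X_q)$ to $\msc{B}_\lambda$, and by definition $\res_\lambda=\iota^\ast\kappa^\ast$.  The functor $\iota^\ast$ is linear over $\QCoh(\dG/\dB)$, which acts on $\msc{B}_\lambda$ through $\lambda^\ast$.

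Below $\QCoh_{\dg}$ denotes the derived $\infty$-category, and $\IndCoh_{\dg}$ the Ind-completion of its full subcategory of bounded coherent complexes.

\begin{theorem}\label{thm:fibers}
Pullback along $\iota$ induces equivalences
\begin{align*}
\Vect(K)\ot_{\QCoh(\dG/\dB)}\QCoh(X_q)&\overset{\sim}\longrightarrow\msc{B}_\lambda,\\
\Vect_{\dg}(K)\ot_{\QCoh_{\dg}(\dG/\dB)}\QCoh_{\dg}(X_q)&\overset{\sim}\longrightarrow\QCoh_{\dg}(\dB_\lambda/B_q),\\
\Vect_{\dg}(K)\ot_{\QCoh_{\dg}(\dG/\dB)}\IndCoh_{\dg}(X_q)&\overset{\sim}\longrightarrow\IndCoh_{\dg}(\dB_\lambda/B_q).
\end{align*}
The first is a $K$-linear tensor equivalence under which $\kappa^\ast$ specializes to $\res_\lambda$.
\end{theorem}

\begin{proof}
The last sentence holds by construction, once the functors are known to be equivalences.  Write each of them as $\bar{F}:\msc{M}|_\lambda\to\msc{N}$, where $F:\msc{M}\to\msc{N}$ is the relevant pullback, and let $F_\ast$ be the right adjoint to $F$.

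Put $\msc{A}=\lambda_\ast K$.  Since $\lambda$ is affine, $\zeta^\ast\msc{A}=\O_\lambda$ and sheaves on $\Spec(K)$ are $\msc{A}$-modules on $\dG/\dB$.  For an algebra $\msc{A}$ in a presentable monoidal ($\infty$-)category $\msc{C}$, and a presentable module category $\msc{M}$, one has $\Mod_{\msc{A}}(\msc{C})\ot_{\msc{C}}\msc{M}\simeq\Mod_{\msc{A}}(\msc{M})$ \cite[Theorem 4.8.4.6]{HA}.  So $\msc{M}|_\lambda=\Mod_{\msc{A}}(\msc{M})$.  It now suffices to check that
\begin{enumerate}
\item[(i)] $F_\ast$ is conservative and preserves colimits, and
\item[(ii)] the natural map $\msc{A}\star M\to F_\ast FM$ is invertible for all $M$.
\end{enumerate}
Indeed, the forgetful functor $\Mod_{\msc{A}}(\msc{M})\to\msc{M}$ is conservative and preserves colimits, so the right adjoint to $\bar{F}$ inherits (i).  By (ii) the unit for $\bar{F}$ is invertible on free modules, and hence on their colimits, which exhaust $\Mod_{\msc{A}}(\msc{M})$.  A fully faithful functor with a conservative right adjoint is an equivalence.

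In the first two cases $F_\ast$ is restriction of scalars along $\O\to\O_\lambda$, which gives (i).  Both sides of (ii) are $\O_\lambda\ot_\O M$, where in the derived case we take $M$ to be $K$-flat.

Consider the Ind-coherent case.  As $\dG$ is smooth, any bounded coherent complex on $X_q$ has a bounded resolution by flat coherent sheaves.  So $F$ preserves compact objects, and $F_\ast$ preserves colimits.  The torsor $\dB_\lambda$ has no nonempty proper $\dB$-stable closed subschemes, so each $\O_\lambda\ot k_\mu=F(\O\ot k_\mu)$ is simple in $\msc{B}_\lambda$.  Any nonzero object of $\msc{B}_\lambda$ contains a $B_q$-stable line $k_\mu$, and hence a copy of $\O_\lambda\ot k_\mu$.  By noetherianity every coherent object has a finite filtration by these simples.  So the image of $F$ generates, and $F_\ast$ is conservative.

For (ii) we may assume $M$ is a bounded complex of flat coherent sheaves, and test against a bounded coherent complex $L$.  Write $\msc{A}$ as the union of its coherent subsheaves $\msc{A}_i$.  By the second case, $\Hom(FL,FM)=\Hom_{D(X_q)}(L,\msc{A}\star M)$.  So we must show that
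\[
\varinjlim_i\Hom_{D(X_q)}(L,\msc{A}_i\star M)\to \Hom_{D(X_q)}(L,\msc{A}\star M)
\]
is bijective.  The complexes $\msc{A}_i\star M$ lie in a fixed finite range of degrees.  So it is enough that extensions from a coherent sheaf commute with filtered colimits in $\QCoh(X_q)$.  This holds because the category is locally noetherian, with generators $\O\ot V$ for finite-dimensional $V$.
\end{proof}

\end{document}
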